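\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SSS}{\mathsf{SSS}}
\newcommand{\rmW}{\mathrm{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{nota}[equation]{Notation}
\newtheorem{facts}[equation]{Facts}
\newtheorem{rem}[equation]{Remark}

\title{A short construction of fusion and braiding for posets of von Neumann algebras}
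\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhardwaj, Brisky, Chuah, Kawagoe, Keslin, Penneys, and Wallick showed that the localized superselection sectors of a Haag dual net of von Neumann algebras over a suitable involutive poset form a strict braided $\rmW^*$-tensor category.
We give a short proof of their theorem under the same hypotheses.
It rests on one lemma about charge transporters.
Applied inside a localization region, the lemma gives the fusion product, and applied in the complement of one, it gives the braiding.
We also show that the fusion product needs only one of the four geometric axioms.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Doplicher, Haag, and Roberts \cite{DHR69,DHR71}, superselection sectors are endomorphisms of one algebra of observables, and they are fused by composition.
This relies on any two regions lying in a third, which fails for the intervals of a conformal net and for the cones of a planar spin system.
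A standard remedy is to discard a point or a direction \cite{BF82,GF93,Naa11}.

The article \cite{BBC} treats both examples at once and discards nothing.
Let $\cP$ be a poset with an order-reversing involution $p\mapsto p'$.
All Hilbert spaces below are separable, and all representations are normal and unital.
A representation $K$ of a von Neumann algebra is \emph{absorbing} if $K\oplus L\cong K$ for every representation $L$.
A \emph{$\cP$-net} consists of von Neumann algebras $A_p\subseteq B(H)$, $p\in\cP$, such that
\begin{itemize}
\item (isotony) $A_p\subseteq A_q$ whenever $p\leq q$,
\item (Haag duality) $A_{p'}=A_p'$, and
\item (absorbing) $H$ is an absorbing representation of each $A_p$.
\end{itemize}
A \emph{superselection sector}, or simply a \emph{sector}, consists of representations $\pi_p\colon A_p\to B(K)$ on a common Hilbert space such that
\begin{itemize}
\item (isotony) $\pi_q$ extends $\pi_p$ whenever $p\leq q$,
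\item (locality) $\pi_p(A_p)$ commutes with $\pi_q(A_q)$ whenever $p\leq q'$, and
\item (absorbing) each $\pi_p$ is an absorbing representation of $A_p$.
\end{itemize}
A morphism $T\colon\pi\to\sigma$ is a bounded operator with $T\pi_q(x)=\sigma_q(x)T$ for all $q\in\cP$ and $x\in A_q$.
A sector is \emph{localized at} $p$ if $K=H$ and $\pi_{p'}=\id$.
Such sectors form a $\rmW^*$-category $\SSS_p$.

The purpose of this article is to give a short, self-contained proof of the main theorem of \cite{BBC}.
The geometric terms in its statement are recalled in \S\ref{sec:Axioms}.

\begin{thmalpha}[{\cite[Thm.~A]{BBC}}]
\label{thm:Main}
Suppose $\cP$ satisfies \ref{GA0}--\ref{GA3} and $A$ is a $\cP$-net.
For every $p\in\cP$, $\SSS_p$ is a strict $\rmW^*$-tensor category, and each splitting of $p$ determines a unitary braiding on it.
\end{thmalpha}

We obtain the same tensor product and braiding as \cite{BBC} (see Remark \ref{rem:Comparison}).
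There, the product is defined by moving both factors to a smaller region.
Independence of choices, functoriality, and associativity each take a separate computation.
The braiding requires two further geometric results, the existence of \emph{reflections} and of \emph{mutually disjoint zig-zags}.
The former makes disjointly localized sectors commute for one special pair of regions, and the latter carries this to all other pairs.

Our proof uses neither result.
Its main point is that an \emph{arbitrary} sector, wherever it is localized, can be applied to the intertwining relation of a charge transporter (Lemma \ref{lem:Transport}).
This shows at one stroke that fusion is well-defined and functorial.
Since the sector being applied is arbitrary, the lemma can be used again in the \emph{complement} of the region where that sector is localized, and there it says that disjointly localized sectors commute.
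Associativity and the braid relations then follow by naturality.
We need no structure theory of von Neumann algebras.

The last section contains two complements, neither of which is used for Theorem \ref{thm:Main}.
The first is a short proof of another result from \cite[\S4]{BBC}.

\begin{thmalpha}
\label{thm:Splitting}
In Theorem \ref{thm:Main}, the braidings determined by two splittings of $p$ are either equal or reverse to one another.
\end{thmalpha}

The second is, to our knowledge, new.

\begin{thmalpha}
\label{thm:Saturation}
The strict $\rmW^*$-tensor structure on $\SSS_p$ exists as soon as $\cP$ satisfies \ref{GA1}.
\end{thmalpha}

There are two other recent approaches.
The article \cite{FLPS}, following \cite{Gui21}, builds an equivalent braided category by Connes fusion, using three models of the fused Hilbert space and unitaries induced by zig-zags.
The articles \cite{BCNS,BCS} use prefactorization algebras, for regions in a discrete set and for filtered categories of regions respectively, and so do not cover all the posets in Theorem \ref{thm:Main}.

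Several of our ingredients are known.
The formula \eqref{eq:Fusion}, which we take as the definition of fusion, appears as a computational aid in \cite[\S3.2]{BBC}.
It is also the formula by which a localized representation is made into an endomorphism of Fredenhagen's universal algebra \cite{FRS92,GL92}.
Factoring a transporter along a zig-zag is taken from \cite[\S3.2]{BBC}, and is familiar from net cohomology \cite{Ruz05}.
Deducing a braiding from the commutativity of disjointly localized sectors goes back to \cite{DHR69,DHR71,FRS89}; it is a form of the Eckmann--Hilton argument \cite{JS93,BCNS}.

\subsection{The geometric axioms}
\label{sec:Axioms}

We use the vocabulary of \cite[\S1.1]{BBC}.
Write $p\Cap q$ for the set of common lower bounds of $p$ and $q$, and say that $p$ \emph{meets} $q$ if this set is non-empty.
\begin{itemize}
\item Elements $r,s$ are \emph{disjoint} if $r\leq s'$. A \emph{splitting} of $p$ is a disjoint pair $(r,s)$ with $r,s\leq p$.
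\item An element $a$ is a \emph{$q$-indicator} if $a\leq q$ or $a\leq q'$.
\item An element $a$ is \emph{$q$-small} if each of the pairs $\{a,q\}$ and $\{a,q'\}$ has an upper bound.
\item A \emph{zig-zag in $p$} from $a$ to $b$ is a chain $a=z_1\leq y_1\geq z_2\leq\cdots\leq y_n\geq z_{n+1}=b$ with every $y_j\leq p$.
\end{itemize}
The axioms ask the following for all $p,q\in\cP$.
\begin{enumerate}[label=\textup{(GA\arabic*)},start=0]
\item\label{GA0} \underline{Disjoint complements:} $p$ does not meet $p'$.
\item\label{GA1} \underline{Saturation:} $p$ meets $q$ or $q'$. In other words, some $a\leq p$ is a $q$-indicator.
\item\label{GA2} \underline{Splitting:} $p$ has a splitting.
\item\label{GA3} \underline{Zig-zag:} Any two $q$-small $q$-indicators below $p$ are joined by a zig-zag in $p$ whose $z_j$ are $q$-indicators and whose $y_j$ are $q$-small.
\end{enumerate}
We will not need \ref{GA0}.
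Note that anything below a $q$-indicator is again a $q$-indicator.

\begin{lem}
\label{lem:Small}
Below every $q$-indicator $a$ there is a $q$-small element.
\end{lem}
\begin{proof}
By symmetry we may assume $a\leq q$.
If $(r,s)$ is a splitting of $a$, then $r,q\leq q$ and $r,q'\leq s'$, so $r$ is $q$-small.
\end{proof}

\section{Sectors and their transporters}

\subsection{Localizing sectors}

Any two absorbing representations $K,L$ of a von Neumann algebra are unitarily equivalent, as $K\cong K\oplus L\cong L$.
The absorbing axiom for a sector $\pi$ therefore says exactly that each $\pi_q$ is unitarily equivalent to the defining representation of $A_q$.
This is the only way in which we use it.

\begin{nota}
From now on all sectors act on $H$, which by the above loses nothing.
We write $\Ad(u)(x)=uxu^*$ and denote composition of maps by juxtaposition.
A superscript on a sector names an element at which it is localized.
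The \emph{vacuum} sector $\one$, with $\one_q=\id$ for all $q$, is localized at every element.
\end{nota}

\begin{facts}
The following standard facts use no geometric axioms.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S:Larger}
If $a\leq p$, then $\SSS_a\subseteq\SSS_p$.

Indeed, $p'\leq a'$.

\item\label{S:Move}
For every sector $\sigma$ and every $a\in\cP$, there is a unitary morphism $v\colon\sigma^a\to\sigma$ with $\sigma^a\in\SSS_a$.

Choose a unitary $v$ with $\sigma_{a'}=\Ad(v)|_{A_{a'}}$, and put $\sigma^a_q:=\Ad(v^*)\sigma_q$ for all $q$.

\item\label{S:Morphisms}
Every morphism of $\SSS_p$ lies in $A_p$.

Indeed, it commutes with $A_{p'}=A_p'$.

\item\label{S:Endo}
If $\sigma$ is localized at a $q$-indicator, then $\sigma_q(A_q)\subseteq A_q$.

If $\sigma\in\SSS_{q'}$, then $\sigma_q=\id$.
If $\sigma\in\SSS_q$, then $\sigma_q(A_q)$ commutes with $\sigma_{q'}(A_{q'})=A_q'$.
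\end{enumerate}
\end{facts}

\subsection{The transport lemma}

Until \S\ref{sec:Saturation}, we assume \ref{GA1}--\ref{GA3}.
The next lemma is the only place where \ref{GA3} enters the proof of Theorem \ref{thm:Main}.

\begin{lem}[Transport]
\label{lem:Transport}
Let $p,q\in\cP$, let $\sigma,\tau$ be localized at $q$-indicators $a,b\leq p$ respectively, and let $T\colon\sigma\to\tau$ be a morphism.
Then for every sector $\rho$,
\begin{equation}
\label{eq:Transport}
\rho_p(T)\,\rho_q(\sigma_q(x))=\rho_q(\tau_q(x))\,\rho_p(T)
\qquad\qquad\forall\,x\in A_q.
\end{equation}
\end{lem}

Both sides make sense by \ref{S:Morphisms} and \ref{S:Endo}.
One would like simply to apply $\rho$ to the equation $T\sigma_q(x)=\tau_q(x)T$, but $p$ and $q$ need not have an upper bound.

\begin{proof}
\step{Step 1:}
Suppose $a,b\leq y\leq p$, where either $y$ and $q$ have an upper bound $t$, or $y\leq q'$.
By \ref{S:Morphisms}, $T\in A_y$, so $\rho_p(T)=\rho_y(T)$.
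In the first case, \eqref{eq:Transport} follows by applying $\rho_t$ to $T\sigma_q(x)=\tau_q(x)T$.
In the second case, $\sigma_q=\tau_q=\id$, and \eqref{eq:Transport} is locality of $\rho$.

\step{Step 2:}
In general, choose $q$-small $\widetilde a\leq a$ and $\widetilde b\leq b$ by Lemma \ref{lem:Small}, and join them by \ref{GA3}.
Adding $a\leq a\geq\widetilde a$ at the start and $\widetilde b\leq b\geq b$ at the end gives a zig-zag $(z_1,y_1,\dots,y_n,z_{n+1})$ in $p$ from $a$ to $b$.
Each $z_j$ is a $q$-indicator.
Each $y_j$ is $q$-small or a $q$-indicator, and so has one of the two properties required of $y$ in Step 1.

Put $\sigma^{z_1}:=\sigma$ and $\sigma^{z_{n+1}}:=\tau$.
For $1<j\leq n$, use \ref{S:Move} to choose $\sigma^{z_j}\in\SSS_{z_j}$ unitarily isomorphic to $\sigma$.
Then $T=T_n\cdots T_1$ for some morphisms $T_j\colon\sigma^{z_j}\to\sigma^{z_{j+1}}$: take $T_1,\dots,T_{n-1}$ unitary and solve for $T_n$.
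Each $T_j$ satisfies \eqref{eq:Transport} by Step 1.
As $\rho_p$ is multiplicative, so does $T$.
\end{proof}

\section{Fusion of superselection sectors}
\label{sec:Fusion}

Fix $p\in\cP$.
To fuse two sectors, we move only the second.

\subsection{Definition of fusion}

\begin{construction}
\label{constr:Fusion}
Let $\pi,\sigma\in\SSS_p$ and $q\in\cP$.
Choose a $q$-indicator $a\leq p$ and a unitary morphism $v\colon\sigma^a\to\sigma$ with $\sigma^a\in\SSS_a$.
By \ref{S:Morphisms} and \ref{S:Endo}, we may define a representation of $A_q$ by
\begin{equation}
\label{eq:Fusion}
(\pi\otimes\sigma)_q:=\Ad(\pi_p(v))\,\pi_q\,\sigma^a_q.
\end{equation}
For morphisms $T\colon\pi\to\check\pi$ and $S\colon\sigma\to\check\sigma$ in $\SSS_p$, we define
\begin{equation}
\label{eq:FusionMorphisms}
T\otimes S:=T\,\pi_p(S)=\check\pi_p(S)\,T.
\end{equation}
\end{construction}

\begin{lem}
\label{lem:WellDefined}
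Let $S\colon\sigma\to\tau$ be a morphism in $\SSS_p$.
Whatever choices are made for $\sigma$ and for $\tau$ in Construction \ref{constr:Fusion},
\[
\pi_p(S)\,(\pi\otimes\sigma)_q(x)=(\pi\otimes\tau)_q(x)\,\pi_p(S)
\qquad\qquad\forall\,x\in A_q.
\]
In particular, taking $S=1_\sigma$, the representation $(\pi\otimes\sigma)_q$ does not depend on the choices.
\end{lem}
\begin{proof}
Let $v\colon\sigma^a\to\sigma$ and $w\colon\tau^b\to\tau$ be the choices.
Apply Lemma \ref{lem:Transport} with $\rho=\pi$ and $T=w^*Sv$.
Then multiply by $\pi_p(w)$ on the left and by $\pi_p(v)^*$ on the right.
\end{proof}

Since we may choose $v=1$ when $\sigma$ does not need to be moved, we have
\begin{equation}
\label{eq:Composition}
(\pi\otimes\sigma)_q=\pi_q\sigma_q
\qquad\text{whenever $\sigma$ is localized at a $q$-indicator below $p$.}
\end{equation}
For example, $(\pi\otimes\sigma)_p=\pi_p\sigma_p$ for all $\pi,\sigma\in\SSS_p$.

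\begin{lem}
\label{lem:Sector}
If $c\leq p$ and $\pi,\sigma\in\SSS_c$, then $\pi\otimes\sigma$ is a sector localized at $c$.
\end{lem}
\begin{proof}
\step{Isotony:}
Let $q\leq t$.
Two uses of \ref{GA1} give an $a\leq p$ which is both a $q$-indicator and a $t$-indicator.
Use the same $a$ and $v$ in \eqref{eq:Fusion} for $q$ and for $t$, and apply isotony of $\sigma^a$ and $\pi$.

\step{Locality:}
Given isotony, it is enough to compare $q$ with $q'$.
We may use the same $a$ and $v$ for both.
By \ref{S:Endo}, the two images then lie in $\Ad(\pi_p(v))\pi_q(A_q)$ and $\Ad(\pi_p(v))\pi_{q'}(A_{q'})$, which commute.

\step{Absorbing:}
As $\pi_q$ is implemented by a unitary, \eqref{eq:Fusion} is unitarily equivalent to $\sigma^a_q$, which is absorbing.

\step{Localized at $c$:}
Since $c$ is a $c'$-indicator, \eqref{eq:Composition} gives $(\pi\otimes\sigma)_{c'}=\pi_{c'}\sigma_{c'}=\id$.
\end{proof}

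\subsection{Fusion is a strict tensor product}

\begin{prop}
\label{prop:Tensor}
$(\SSS_p,\otimes,\one)$ is a strict $\rmW^*$-tensor category.
\end{prop}
\begin{proof}
\step{Functoriality:}
Let $T,S$ be as in \eqref{eq:FusionMorphisms}.
By Lemma \ref{lem:WellDefined}, $\pi_p(S)$ is a morphism $\pi\otimes\sigma\to\pi\otimes\check\sigma$.
As $T$ intertwines $\pi_p$ with $\check\pi_p$ and $\pi_q$ with $\check\pi_q$, \eqref{eq:Fusion} shows that $T$ is a morphism $\pi\otimes\check\sigma\to\check\pi\otimes\check\sigma$.
So $T\otimes S$ is a morphism $\pi\otimes\sigma\to\check\pi\otimes\check\sigma$.
The two expressions in \eqref{eq:FusionMorphisms} show that $\otimes$ preserves identities, composites, and adjoints, and that it is linear and normal in each variable.

\step{Associativity on morphisms:}
If $T,S,R$ have sources $\pi,\sigma,\tau$, then
\[
(T\otimes S)\otimes R=T\,\pi_p(S)\,\pi_p(\sigma_p(R))=T\,\pi_p(S\sigma_p(R))=T\otimes(S\otimes R).
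\]

\step{Associativity on objects:}
Fix $q$, a $q$-indicator $a\leq p$, and unitaries $v\colon\sigma^a\to\sigma$ and $w\colon\tau^a\to\tau$.
The one unitary $U:=(1_\pi\otimes v)\otimes w=1_\pi\otimes(v\otimes w)$ is a morphism
\[
(\pi\otimes\sigma^a)\otimes\tau^a\to(\pi\otimes\sigma)\otimes\tau
\qquad\text{and also}\qquad
\pi\otimes(\sigma^a\otimes\tau^a)\to\pi\otimes(\sigma\otimes\tau).
\]
By Lemma \ref{lem:Sector}, $\sigma^a\otimes\tau^a\in\SSS_a$, so by \eqref{eq:Composition} both sources have $q$-component $\pi_q\sigma^a_q\tau^a_q$.
Hence the two targets have the same $q$-component.

\step{Unit:}
We have $(\pi\otimes\one)_q=\pi_q$ by \eqref{eq:Composition}, and $(\one\otimes\sigma)_q=\Ad(v)\sigma^a_q=\sigma_q$ by \eqref{eq:Fusion}.
By \eqref{eq:FusionMorphisms}, $T\otimes1_\one=T=1_\one\otimes T$.
\end{proof}

\section{Braiding of superselection sectors}
\label{sec:Braiding}

Fix a splitting $(r,s)$ of $p$.

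\subsection{Disjointly localized sectors commute}

\begin{lem}
\label{lem:Commute}
We have $T\otimes S=S\otimes T$ for all morphisms $T$ of $\SSS_r$ and $S$ of $\SSS_s$, and $\pi\otimes\sigma=\sigma\otimes\pi$ for all $\pi\in\SSS_r$ and $\sigma\in\SSS_s$.
\end{lem}
\begin{proof}
\step{Morphisms:}
By \ref{S:Morphisms}, $T\in A_r\subseteq A_{s'}$ and $S\in A_s\subseteq A_{r'}$.
So the source of $T$ fixes $S$, the source of $S$ fixes $T$, and $T\otimes S=TS=ST=S\otimes T$.

\step{Objects:}
Fix $q$.
Choose $q$-indicators $a\leq r$ and $b\leq s$, and unitaries $u\colon\pi^a\to\pi$ and $v\colon\sigma^b\to\sigma$.
The one unitary $u\otimes v=v\otimes u$ carries $\pi^a\otimes\sigma^b$ to $\pi\otimes\sigma$ and $\sigma^b\otimes\pi^a$ to $\sigma\otimes\pi$.
To compare $q$-components, we may therefore assume $\pi\in\SSS_a$ and $\sigma\in\SSS_b$.
By \eqref{eq:Composition}, we must then show $\pi_q\sigma_q=\sigma_q\pi_q$.
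If $a\leq q'$ or $b\leq q'$, one of these two endomorphisms is the identity.
So suppose $a,b\leq q$.

Choose a unitary $w\colon\pi^{q'}\to\pi$ with $\pi^{q'}\in\SSS_{q'}$, so that $\pi^{q'}_q=\id$ and $\pi_q=\Ad(w)|_{A_q}$.
\[
\begin{tikzpicture}
\draw (-4,0) -- (4,0);
\draw[thick,blue] (-2,-.15) -- node[below]{$\scriptstyle q$} (2,-.15);
\draw[very thick,red] (-1.4,.15) -- node[above]{$\scriptstyle a$} (-.6,.15);
\draw[very thick,orange] (.6,.15) -- node[above]{$\scriptstyle b$} (1.4,.15);
\node at (-3,-.35) {$\scriptstyle q'$};
\node at (3,-.35) {$\scriptstyle q'$};
\draw[->] (-3,.2) to[bend left=30] node[above]{$\scriptstyle w$} (-1.35,.3);
\end{tikzpicture}
\]
Both $q'$ and $a$ are $q$-indicators below $b'$.
Thus $w\in A_{b'}$, and $\sigma_{b'}(w)=w$ since $\sigma$ is localized at $b$.
Now apply Lemma \ref{lem:Transport} with $b'$ in place of $p$, with $T=w$, and with $\rho=\sigma$.
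It gives
\[
w\,\sigma_q(x)=\sigma_q(\pi_q(x))\,w
\qquad\qquad\forall\,x\in A_q.
\]
As $\sigma_q(x)\in A_q$, we conclude that $\sigma_q(\pi_q(x))=w\sigma_q(x)w^*=\pi_q(\sigma_q(x))$.
\end{proof}

\subsection{The braiding}

\begin{construction}
\label{constr:Braiding}
For $\pi,\sigma\in\SSS_p$, choose unitaries $u\colon\pi^r\to\pi$ and $v\colon\sigma^s\to\sigma$ as in \ref{S:Move}.
By Lemma \ref{lem:Commute}, we have a unitary morphism
\[
\beta_{\pi,\sigma}\colon\quad
\pi\otimes\sigma\xrightarrow{(u\otimes v)^*}\pi^r\otimes\sigma^s=\sigma^s\otimes\pi^r\xrightarrow{\ v\otimes u\ }\sigma\otimes\pi.
\]
\end{construction}

\begin{prop}
\label{prop:Braiding}
The unitaries $\beta_{\pi,\sigma}$ do not depend on the choices, and they form a braiding on $\SSS_p$.
Moreover, $\beta$ is the only natural transformation $\pi\otimes\sigma\to\sigma\otimes\pi$ which equals $1$ on $\SSS_r\times\SSS_s$.
\end{prop}
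\begin{proof}
\step{Naturality:}
Let $T\colon\pi\to\check\pi$ and $S\colon\sigma\to\check\sigma$, and let $\check u,\check v$ be the choices made for $\check\pi,\check\sigma$.
Then $T_0:=\check u^*Tu$ is a morphism of $\SSS_r$ and $S_0:=\check v^*Sv$ is a morphism of $\SSS_s$.
By Lemma \ref{lem:Commute},
\[
\beta_{\check\pi,\check\sigma}(T\otimes S)
=(\check v\otimes\check u)(T_0\otimes S_0)(u\otimes v)^*
=(\check v\otimes\check u)(S_0\otimes T_0)(u\otimes v)^*
=(S\otimes T)\beta_{\pi,\sigma}.
\]
Taking $T$ and $S$ to be identities shows independence of the choices.
In particular, $\beta=1$ on $\SSS_r\times\SSS_s$, where we may choose $u=v=1$.
By \ref{S:Move}, this determines the natural transformation $\beta$.

\step{Braid relations:}
We must check that
\[
\beta_{\pi\otimes\sigma,\tau}=(\beta_{\pi,\tau}\otimes1_\sigma)(1_\pi\otimes\beta_{\sigma,\tau})
\qquad\text{and}\qquad
\beta_{\pi,\sigma\otimes\tau}=(1_\sigma\otimes\beta_{\pi,\tau})(\beta_{\pi,\sigma}\otimes1_\tau).
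\]
All four expressions are natural in $\pi,\sigma,\tau$.
By \ref{S:Move}, we may thus assume $\pi,\sigma\in\SSS_r$ and $\tau\in\SSS_s$ in the first equation, and $\pi\in\SSS_r$ and $\sigma,\tau\in\SSS_s$ in the second.
Since $\SSS_r$ and $\SSS_s$ are closed under $\otimes$ by Lemma \ref{lem:Sector}, every $\beta$ that appears is then $1$.
\end{proof}

Propositions \ref{prop:Tensor} and \ref{prop:Braiding} prove Theorem \ref{thm:Main}.

\begin{rem}
\label{rem:Comparison}
In \cite[\S3.1]{BBC}, one also chooses a unitary $u\colon\pi^a\to\pi$, and the product has $q$-component $\Ad(u\pi^a_p(v))\,\pi^a_q\sigma^a_q$.
This equals \eqref{eq:Fusion}, because $\Ad(u)\pi^a=\pi$.
The product of morphisms and the braiding are defined there by the same formulas as here.
\end{rem}

\begin{rem}
\label{rem:Inclusion}
For $c\leq p$, the inclusion $\SSS_c\subseteq\SSS_p$ is an equivalence by \ref{S:Move}.
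It is a strict tensor functor, since for sectors in $\SSS_c$ we may choose $a\leq c$ in \eqref{eq:Fusion}, and $\pi_p$ extends $\pi_c$.
It is braided when both braidings are built from the same splitting of $c$.
\end{rem}

\section{Complements}

\subsection{Changing the splitting}

Write $\beta^{r,s}$ for the braiding determined by a splitting $(r,s)$ of $p$.
The uniqueness in Proposition \ref{prop:Braiding} has two consequences.
First, $\beta^{s,r}_{\pi,\sigma}=(\beta^{r,s}_{\sigma,\pi})^{-1}$, that is, $\beta^{s,r}$ is the reverse of $\beta^{r,s}$.
Second,
\begin{equation}
\label{eq:Shrink}
\beta^{\widetilde r,\widetilde s}=\beta^{r,s}
\qquad\text{whenever $\widetilde r\leq r$ and $\widetilde s\leq s$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Splitting}]
Put $[r,s]:=\{\beta^{r,s},\beta^{s,r}\}$.
We show that this set does not depend on the splitting.

\step{Step 1:}
If $a,b,c\leq p$ are pairwise disjoint, then $\beta^{a,c}=\beta^{b,c}$ or $\beta^{a,b}=\beta^{c,b}$.

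By \eqref{eq:Shrink} and Lemma \ref{lem:Small}, we may assume $a$ and $b$ are $c$-small.
Join $a$ to $b$ by a zig-zag in $p$ as in \ref{GA3}, with $q=c$.
Let $k$ be the least index such that $y_k$ meets $b$ or $z_{k+1}\leq c$.
It exists since $b\leq y_n$, and $z_1,\dots,z_k\leq c'$.
\begin{itemize}
\item
Suppose $y_k$ meets $b$, and replace $z_{k+1}$ by an element of $y_k\Cap b$.
Each $y_j$ is $c$-small, so it is disjoint from some $c_j\leq c$.
By \eqref{eq:Shrink}, $\beta^{z_j,c}=\beta^{y_j,c_j}=\beta^{z_{j+1},c}$ for all $j\leq k$.
Hence $\beta^{a,c}=\beta^{b,c}$.
\item
Otherwise $z_{k+1}\leq c$, and none of $y_1,\dots,y_k$ meets $b$.
Using \ref{GA1} $k$ times, we find $\widetilde b\leq b$ disjoint from all of them.
By \eqref{eq:Shrink}, $\beta^{a,b}=\beta^{y_1,\widetilde b}=\beta^{z_2,\widetilde b}=\dots=\beta^{z_{k+1},\widetilde b}=\beta^{c,b}$.
\end{itemize}

\step{Step 2:}
By Step 1 and symmetry, each of $[a,b]$, $[b,c]$, $[a,c]$ equals one of the other two, so all three are equal.

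Now let $(r_1,s_1)$ and $(r_2,s_2)$ be splittings of $p$.
Any two elements $e,f$ can be shrunk to disjoint ones: by \ref{GA1}, either $e$ meets $f'$, or $e$ meets $f$ and we split a common lower bound.
By \eqref{eq:Shrink}, we may therefore assume $r_1,s_1,r_2,s_2$ are pairwise disjoint.
Then $[r_1,s_1]=[r_1,s_2]=[r_2,s_2]$.
\end{proof}

Any $p,q\in\cP$ are linked by a chain of inclusions, since $p$ meets $q$ or $q'$, and $q\geq r\leq s'\geq q'$ for a splitting $(r,s)$ of $q$.
So by Theorem \ref{thm:Splitting} and Remark \ref{rem:Inclusion}, $\SSS_p$ and $\SSS_q$ are braided equivalent for suitable splittings.

\subsection{Fusion from saturation alone}
\label{sec:Saturation}

We now assume only \ref{GA1}.
Lemma \ref{lem:Transport} is then not available in general, but it survives if we are more selective about indicators.

\begin{proof}[Proof of Theorem \ref{thm:Saturation}]
Fix $p$, and call $q$ \emph{near} if $p$ and $q$ have an upper bound, or equivalently if $p'$ meets $q'$.
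By \ref{GA1} for $p'$, at least one of $q,q'$ is near.
By \ref{GA1} for $q'$, if $q$ is not near, then $p$ meets $q'$.
Let $I_q$ be the set of all $q$-indicators below $p$ if $q$ is near, and let $I_q:=p\Cap q'$ otherwise.

We repeat \S\ref{sec:Fusion} with `element of $I_q$' in place of `$q$-indicator below $p$'.
Besides \ref{S:Larger}--\ref{S:Endo}, that section uses only the following three properties.

\step{Transport:}
The identity \eqref{eq:Transport} holds for $a,b\in I_q$.

If $p,q\leq t$ for some $t$, apply $\rho_t$ to $T\sigma_q(x)=\tau_q(x)T$.
Otherwise $a,b\leq q'$, so $\sigma_q=\tau_q=\id$ and $T\in A_p\cap A_{q'}$.
In this case $q'$ is near, say $p,q'\leq t$, and $\rho_p(T)=\rho_t(T)=\rho_{q'}(T)$ commutes with $\rho_q(A_q)$.

\step{Common choices:}
$I_q\cap I_t\neq\emptyset$ whenever $q\leq t$, and $I_q\cap I_{q'}\neq\emptyset$.

If $t$ is near, then so is $q$, and we use \ref{GA1} twice.
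If not, any element of $p\Cap t'$ will do.
In particular, every $I_q$ is non-empty.
For the second claim, we may assume $q$ is near, and then $I_{q'}\subseteq I_q$.

\step{Trivial choices:}
$p\in I_p$, and $c\in I_{c'}$ for all $c\leq p$.

Both are immediate from the definition.
\end{proof}

\begin{rem}
Saturation alone does not give a braiding.
It holds for the poset $\{p,p'\}$ of two incomparable elements.
There, every automorphism of $A_p$ is an object of $\SSS_p$ and $\otimes$ is composition, so a unitary braiding would force the outer automorphism group of $A_p$ to be abelian.
\end{rem}

\end{document}
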